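\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}

\title[A short proof of Gaussian fluctuations for IDLA]{A short proof of Gaussian fluctuations for Internal DLA on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee, Silvestri and Yadin proved that Internal DLA on a cylinder $V_N\times\bbZ$, with $V_N$ vertex-transitive, has Gaussian average fluctuations when the low spectrum of $V_N$ converges after rescaling. We give a short, self-contained proof of their theorem. The main simplification is a first-moment comparison: the expected number of particles above any level is at most what it would be if particles could not move horizontally. This follows from a one-step recursion, and it bounds the cluster from inside and outside at once by the tails of a binomial random variable.
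\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Internal Diffusion Limited Aggregation (IDLA), random walkers leave a source one after another, and each occupies the first empty site it visits. The model goes back to Meakin and Deutch~\cite{MD} and to Diaconis and Fulton~\cite{DF}. On $\bbZ^d$ the cluster is asymptotically a ball, by a theorem of Lawler, Bramson and Griffeath~\cite{LBG}, and Jerison, Levine and Sheffield~\cite{JLSgff} described its average fluctuations by a variant of the Gaussian Free Field (GFF). In~\cite{JLScyl} they obtained the GFF itself on the cylinder $\bbZ_N\times\bbZ$.

Bou-Rabee, Silvestri and Yadin~\cite{BSY} extended the fixed-time central limit theorem of~\cite{JLScyl} to vertex-transitive bases. Most of their proof is spent on locating the boundary of the cluster and on controlling the event that it lies in the wrong place. In this note we replace that part by a comparison with the binomial distribution and a truncation.

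\subsection{Statement of results}

Let $V_N$ be a connected vertex-transitive graph with $N\geq2$ vertices. Let $P_N$ be the kernel of its lazy simple random walk, which stays put with probability $1/2$ and otherwise jumps to a uniform neighbour. From $(x,y)\in V_N\times\bbZ$, the \emph{cylinder walk} moves to each of $(x,y\pm1)$ with probability $1/4$, and with probability $1/2$ it updates $x$ by one step of $P_N$. We call $y$ the height and $V_N\times\{y\}$ level $y$. For real $r$, put
\[ R_r\coloneqq\{(x,y)\in V_N\times\bbZ: y\leq r\}. \]

Let $\omega_1,\omega_2,\dots$ be independent cylinder walks, each started from a uniform site of level $0$ and run forever. The IDLA process is defined by
\[ A(0)\coloneqq R_0,\qquad A(t)\coloneqq A(t-1)\cup\{Z_t\}, \]
where $Z_t$ is the first site of $\omega_t$ outside $A(t-1)$. This site exists almost surely, since the height of $\omega_t$ is a recurrent walk on $\bbZ$. Thus $A(t)\setminus R_0$ consists of the $t$ distinct sites $Z_1,\dots,Z_t$.

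We begin with a non-asymptotic bound on the maximal fluctuations.

\begin{Theorem}\label{th:max}
For every integer $T\geq1$ and every real $\Delta>0$, with $h=T/N$,
\[ \bbP\big(R_{h-\Delta}\subseteq A(T)\subseteq R_{h+\Delta}\big)\geq 1-2NT\exp\Big(-\frac{\Delta^2}{2h+\Delta}\Big). \]
\end{Theorem}

To describe the average fluctuations, write $1=\lambda_1(N)>\lambda_2(N)\geq\dots\geq\lambda_N(N)$ for the eigenvalues of the symmetric matrix $P_N$. Let $f_1^N\equiv1,f_2^N,\dots,f_N^N$ be corresponding real eigenfunctions, orthonormal with respect to the norm
\[ \|f\|^2\coloneqq\frac1N\sum_{x\in V_N}f(x)^2. \]
The discrepancy at time $T$, and its pairing with a function $g$ on the cylinder, are
\[ D_T\coloneqq\mathbf 1_{A(T)}-\mathbf 1_{R_{T/N}},\qquad \laa D_T,g\raa\coloneqq\sum_{z\in V_N\times\bbZ}D_T(z)g(z). \]
The sum has finitely many non-zero terms. The following is the main theorem of~\cite{BSY}.

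\begin{Theorem}\label{th:GFF}
Fix $y_0>0$, an integer $K\geq2$, and functions $\alpha_2,\dots,\alpha_K:\bbR\to\bbR$ that are continuous at $y_0$. Suppose that the positive numbers $a_N$ satisfy, as $N\to\infty$,
\begin{equation}\label{eq:hyp}
\frac{a_N}{\log N}\to\infty,\qquad a_N\sqrt{2(1-\lambda_k(N))}\to\gamma_k\in(0,\infty)\quad(2\leq k\leq K).
\end{equation}
Set $T\coloneqq N\lfloor y_0a_N\rfloor$ and $\varphi(x,y)\coloneqq\sum_{k=2}^K\alpha_k(y/a_N)f_k^N(x)$. Then
\[ \frac{\laa D_T,\varphi\raa}{\sqrt{Na_N}}\Rightarrow\cN(0,\sigma^2),\qquad\text{where}\quad
\sigma^2\coloneqq\sum_{k=2}^K\alpha_k(y_0)^2\,\frac{1-e^{-2\gamma_ky_0}}{2\gamma_k}. \]
Here $\Rightarrow$ is convergence in distribution, and $\cN(0,0)$ is the point mass at $0$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{th:GFF} contains \cite[Theorem~1.9]{BSY} in full. The growth condition there, $a_N\gg\log N+\log_+a_N$, is equivalent to the first condition in~\eqref{eq:hyp}. The coefficients $\alpha_k$ are required there to have bounded derivative near $y_0$, and we need only continuity at that point. As in~\cite{BSY}, nothing is assumed about $\alpha_k$ away from $y_0$.

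The $k$-th fraction in $\sigma^2$ is the value at $(y_0,y_0)$ of the Dirichlet Green function of $-\partial_y^2+\gamma_k^2$ on the half-line. This is the link with the GFF; see \cite[Sections~1.2 and~1.3]{BSY} for the continuum picture and the example of tori.
\end{Remark}

\subsection{Related results}

\subsubsection{Maximal fluctuations on cylinders}
For the cycle base, a logarithmic bound was stated in~\cite{JLScyl} and extended to polynomial times by Levine and Silvestri~\cite{LS}. Silvestri~\cite{Sil} obtained a bound for quasi-regular bases in terms of the mixing time $\tau_{mix}$ of $P_N$, and \cite[Theorem~1.1]{BSY} improved it for vertex-transitive bases.

Theorem~\ref{th:max} recovers the bound of~\cite{BSY} at times $T\leq N\sqrt{\tau_{mix}}(\log N)^2$. Indeed, for $\nu>0$, $m\geq 1$ and $T\leq N^m$, the choice
\[ \Delta=2(\nu+m+2)\max\Big\{\log N,\sqrt{(T/N)\log N}\Big\} \]
makes the failure probability at most $N^{-\nu}$. At later times the bound of~\cite{BSY} is sharper, thanks to a coupling from~\cite{Sil}. That refinement is not needed for Theorem~\ref{th:GFF}, and we do not reprove it.

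\subsubsection{First-moment recursions}
A particle can cross a level only if it enters that level at an occupied site. The use of this observation to derive a recursion for expected occupation numbers goes back to the outer bound of~\cite{LBG}. Cylinder versions appear in~\cite{LS,Sil} and in \cite[Proposition~2.1]{BSY}. They bound the expected occupation of level $y$ at time $t$ by $N(t/N)^y/y!$, which is informative only above height about $et/N$. Our Proposition~\ref{pr:binomial} starts from the same observation, but applies it to the total mass above a level. The resulting recursion is accurate enough to locate the boundary at height $t/N$. To our knowledge this comparison is new.

\subsection{Overview of the proof}

The outline is that of~\cite{JLScyl,BSY}: confine the boundary to a thin strip, replace $\varphi$ by a discrete harmonic function, and apply a martingale central limit theorem. The harmonic functions and the martingale are due to Jerison, Levine and Sheffield~\cite{JLSgff,JLScyl}. The idea of justifying the replacement by the Efron--Stein inequality and vertex-transitivity is due to Bou-Rabee, Silvestri and Yadin~\cite{BSY}.

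The proof departs from~\cite{BSY} in two ways. First, the binomial comparison gives the outer bound directly, and the inner bound follows by counting particles. This replaces the a priori height bound, the Freedman estimate, and the analysis of ghost, frozen and released particles in \cite[Sections~2 and~5]{BSY}. Second, we switch off the martingale once the cluster rises above the strip. Its increments are then uniformly small, so the multiscale estimate on the exceptional event in \cite[Lemma~4.2]{BSY} is unnecessary.

Apart from optional stopping, we quote only Bernstein's inequality, the Efron--Stein inequality and the martingale central limit theorem, each stated where it is used. No earlier result on IDLA, not even the abelian property, is used.

\subsection{Organization of the article}

Section~\ref{sec:max} contains the binomial comparison and the proof of Theorem~\ref{th:max}. In Section~\ref{sec:harmonic} we pass from $\varphi$ to a harmonic test function, and in Section~\ref{sec:proof} we complete the proof of Theorem~\ref{th:GFF}.

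\section{Maximal fluctuations bound}\label{sec:max}

Let $B_t$ be a binomial random variable with parameters $t$ and $1/N$, and write $s_+=\max\{s,0\}$. If horizontal motion were suppressed, each particle would settle on top of the column in which it started, and each column would have height distributed as $B_t$. The two inequalities below would then be equalities.

\begin{Proposition}[Binomial comparison]\label{pr:binomial}
For all integers $t\geq0$ and $y\in\bbZ$,
\[ \bbE|A(t)\setminus R_y|\leq N\,\bbE(B_t-y)_+,\qquad \bbE|R_y\setminus A(t)|\leq N\,\bbE(y-B_t)_+. \]
\end{Proposition}

\begin{proof}
Put $m_t(y)\coloneqq\frac1N\bbE|A(t)\setminus R_y|$, so that $m_t(y-1)-m_t(y)$ is the expected fraction of level $y$ occupied at time $t$. We claim that
\begin{equation}\label{eq:cross}
\bbP(Z_{t+1}\notin R_y)\leq m_t(y-1)-m_t(y).
\end{equation}
For $y\leq0$ the right side equals $1$. For $y\geq1$, let $H$ be the first site of level $y$ visited by $\omega_{t+1}$. If the particle settles above level $y$, then it has passed through $H$ without settling, so $H\in A(t)$.

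Given the entire sequence of heights of $\omega_{t+1}$, its horizontal coordinate starts from the uniform distribution, takes a step of $P_N$ whenever the height does not change, and stays put otherwise. Since $P_N$ preserves the uniform distribution, $H$ is uniform on level $y$. It is also independent of $A(t)$. Hence $\bbP(H\in A(t))=m_t(y-1)-m_t(y)$, which proves~\eqref{eq:cross}.

Since $m_{t+1}(y)=m_t(y)+\frac1N\bbP(Z_{t+1}\notin R_y)$, we obtain
\[ m_{t+1}(y)\leq\Big(1-\frac1N\Big)m_t(y)+\frac1N\,m_t(y-1),\qquad m_0(y)=(-y)_+. \]
The function $\bbE(B_t-y)_+$ has the same initial values and satisfies this recursion with equality, as one sees by conditioning on the last trial. The coefficients are non-negative, so induction on $t$ gives the first inequality.

For the second, counting sites gives
\[ |R_y\setminus A(t)|=|A(t)\setminus R_y|+Ny-t, \]
while $N\,\bbE(y-B_t)_+=N\,\bbE(B_t-y)_++Ny-t$ because $\bbE B_t=t/N$. The second inequality is therefore equivalent to the first.
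\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Apply Markov's inequality and Proposition~\ref{pr:binomial} at the levels $\lfloor h\pm\Delta\rfloor$. Since $B_T$ takes values in $\{0,\dots,T\}$ and $0\leq h\leq T$,
\begin{align*}
\bbP\big(A(T)\not\subseteq R_{h+\Delta}\big)&\leq N\,\bbE\big(B_T-\lfloor h+\Delta\rfloor\big)_+\leq NT\,\bbP(B_T>h+\Delta),\\
\bbP\big(R_{h-\Delta}\not\subseteq A(T)\big)&\leq N\,\bbE\big(\lfloor h-\Delta\rfloor-B_T\big)_+\leq NT\,\bbP(B_T<h-\Delta).
\end{align*}
By Bernstein's inequality \cite[Chapter~2]{BLM}, a binomial variable of mean $h$ exceeds $h+\Delta$, or falls below $h-\Delta$, with probability at most $\exp(-\Delta^2/(2h+2\Delta/3))$ in each case. Adding the two bounds proves the theorem.
\end{proof}

\section{Discrete harmonic test functions}\label{sec:harmonic}

\subsection{A second-moment bound}

We say that $g:V_N\times\bbZ\to\bbR$ has \emph{zero horizontal average} if $\sum_xg(x,y)=0$ for every $y$. Full levels then contribute nothing to the pairing, and so
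\begin{equation}\label{eq:pairing}
\laa D_T,g\raa=\sum_{t=1}^Tg(Z_t).
\end{equation}
The next estimate is a variant of the one in the proof of \cite[Lemma~3.4]{BSY}, in which we delete a walk instead of resampling it.

\begin{Proposition}\label{pr:variance}
If $g$ is bounded and has zero horizontal average, then for every integer $T\geq1$,
\[ \bbE\big[\laa D_T,g\raa^2\big]\leq T\sup_{y\in\bbZ}\|g(\cdot,y)\|^2. \]
\end{Proposition}

\begin{proof}
Fix $1\leq j\leq T$, and let $A^j(t)$ be the cluster grown from $\omega_1,\dots,\omega_t$ with $\omega_j$ skipped. Adding the same walk to two nested clusters keeps them nested: its exit site from the smaller cluster either lies in the larger one or is also its exit site from the larger one. As $A^j(j)=A(j-1)\subseteq A(j)$, it follows that $A^j(T)\subseteq A(T)$. These clusters have $T-1$ and $T$ sites above level $0$, so they differ by a single site $U_j$.

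Applying an automorphism of $V_N$ to the horizontal coordinates of all the walks preserves their joint law, and maps each of the sites $Z_j$ and $U_j$ to its image. By transitivity, each of these sites is therefore uniform on its level, conditionally on its height. Consequently
\begin{equation}\label{eq:symmetry}
\bbE g(Z_j)=0,\qquad \bbE\big[g(U_j)^2\big]\leq\sup_y\|g(\cdot,y)\|^2.
\end{equation}

The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that if $F,F_1,\dots,F_T$ are square-integrable functions of independent variables $\omega_1,\dots,\omega_T$, and $F_j$ does not depend on $\omega_j$, then
\[ \var F\leq\sum_{j=1}^T\bbE\big[(F-F_j)^2\big]. \]
Take $F=\sum_{t=1}^Tg(Z_t)$ and $F_j=\sum_{z\in A^j(T)\setminus R_0}g(z)$, so that $F-F_j=g(U_j)$. By~\eqref{eq:symmetry}, $F$ has mean zero and variance at most $T\sup_y\|g(\cdot,y)\|^2$. We conclude by~\eqref{eq:pairing}.
\end{proof}

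\subsection{Harmonic replacement}

From now on we work in the setting of Theorem~\ref{th:GFF}, with $N$ large. Put
\[ h\coloneqq T/N=\lfloor y_0a_N\rfloor,\qquad \Delta\coloneqq3\sqrt{h\log T},\qquad
E\coloneqq\{R_{h-\Delta}\subseteq A(T)\subseteq R_{h+\Delta}\}. \]
By~\eqref{eq:hyp}, $\log T=\log N+\log h=o(h)$, so $\Delta=o(a_N)$. In particular $\Delta\leq h$, and Theorem~\ref{th:max} gives
\begin{equation}\label{eq:good}
\bbP(E^c)\leq2NT\cdot T^{-3}\leq2/T\longrightarrow0.
\end{equation}

For $2\leq k\leq K$, define $q_k>0$ by $\cosh q_k=2-\lambda_k(N)$, or equivalently by $2\sinh(q_k/2)=\sqrt{2(1-\lambda_k(N))}$. Then~\eqref{eq:hyp} yields
\begin{equation}\label{eq:q}
a_Nq_k\to\gamma_k,\qquad q_kh\to\gamma_ky_0,\qquad q_k(\Delta+1)\to0.
\end{equation}
Following~\cite{JLScyl}, consider
\[ \psi(x,y)\coloneqq\sum_{k=2}^K\alpha_k(y_0)\,e^{q_k(y-h)}f_k^N(x). \]
The transition operator of the cylinder walk multiplies the $k$-th term by $\frac12\cosh q_k+\frac12\lambda_k(N)=1$, so $\psi$ is harmonic. Both $\varphi$ and $\psi$ have zero horizontal average, since $f_k^N$ is orthogonal to $f_1^N\equiv1$ for $k\geq2$.

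\begin{Lemma}\label{le:replace}
As $N\to\infty$, $(Na_N)^{-1/2}\laa D_T,\varphi-\psi\raa\to0$ in probability.
\end{Lemma}

\begin{proof}
Let $g$ equal $\varphi-\psi$ on the strip $|y-h|\leq\Delta$, and $0$ elsewhere. On $E$ the discrepancy $D_T$ vanishes outside this strip, so $\laa D_T,\varphi-\psi\raa=\laa D_T,g\raa$. For $|y-h|\leq\Delta$, orthonormality gives
\[ \|g(\cdot,y)\|^2=\sum_{k=2}^K\Big(\alpha_k(y/a_N)-\alpha_k(y_0)e^{q_k(y-h)}\Big)^2. \]
This tends to $0$ uniformly in such $y$, by~\eqref{eq:q} and the continuity of $\alpha_k$ at $y_0$, because $|y/a_N-y_0|\leq(\Delta+1)/a_N\to0$. Proposition~\ref{pr:variance} now gives $\bbE[\laa D_T,g\raa^2]=o(T)=o(Na_N)$. The lemma follows from Chebyshev's inequality and~\eqref{eq:good}.
\end{proof}

\section{Proof of Theorem~\ref{th:GFF}}\label{sec:proof}

We use the following special case of McLeish's martingale central limit theorem.

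\begin{Theorem}[{\cite[Theorem~2.3]{McL}}]\label{th:CLT}
For each $N$, let $(\xi_{t,N})_{1\leq t\leq T_N}$ be a martingale difference sequence. Suppose that, as $N\to\infty$,
\begin{itemize}
\item[(a)] $\max_t|\xi_{t,N}|\leq\varepsilon_N$ almost surely, for some constants $\varepsilon_N\to0$;
\item[(b)] $\sum_t\xi_{t,N}^2$ converges in probability to a constant $\sigma^2\in(0,\infty)$.
\end{itemize}
Then $\sum_t\xi_{t,N}\Rightarrow\cN(0,\sigma^2)$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{th:GFF}]
By Lemma~\ref{le:replace}, it suffices to prove the theorem with $\psi$ in place of $\varphi$. If $\sigma^2=0$, then every $\alpha_k(y_0)$ vanishes and $\psi\equiv0$. So assume $\sigma^2>0$.

Let $\cF_t$ be the $\sigma$-algebra generated by $\omega_1,\dots,\omega_t$. For $1\leq t\leq T$, define
\[ G_t\coloneqq\{A(t-1)\subseteq R_{h+\Delta}\}\in\cF_{t-1},\qquad
\xi_t\coloneqq\frac{\psi(Z_t)}{\sqrt{Na_N}}\,\mathbf 1_{G_t}. \]
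On $E$ all the events $G_t$ occur, and hence $\sum_t\xi_t=(Na_N)^{-1/2}\laa D_T,\psi\raa$ by~\eqref{eq:pairing}. In view of~\eqref{eq:good}, it remains to check that $(\xi_t)$ satisfies the hypotheses of Theorem~\ref{th:CLT}.

By orthonormality,
\begin{equation}\label{eq:level}
\|\psi(\cdot,y)\|^2=\sum_{k=2}^K\alpha_k(y_0)^2e^{2q_k(y-h)}.
\end{equation}
Together with~\eqref{eq:q} and the trivial bound $|\psi(x,y)|\leq\sqrt N\,\|\psi(\cdot,y)\|$, this shows that $|\psi|\leq C\sqrt N$ on $R_{h+\Delta+1}$, with $C$ independent of $N$. On $G_t$, the walk $\omega_t$ stays in $R_{h+\Delta+1}$ up to and including its exit from $A(t-1)$. Therefore $|\xi_t|\leq C/\sqrt{a_N}$, which is~(a).

Moreover, conditionally on $\cF_{t-1}$ and on the event $G_t$, the harmonic function $\psi$ evaluated along the stopped walk is a bounded martingale. Optional stopping gives
\[ \bbE[\xi_t\mid\cF_{t-1}]=\frac{\mathbf 1_{G_t}}{\sqrt{Na_N}}\cdot\frac1N\sum_{x\in V_N}\psi(x,0)=0, \]
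so $(\xi_t)$ is a martingale difference sequence.

To check~(b), use~\eqref{eq:level} and sum a geometric series to get, for real $r\geq0$,
\[ W(r)\coloneqq\frac1{Na_N}\sum_{z\in R_r\setminus R_0}\psi(z)^2
=\sum_{k=2}^K\alpha_k(y_0)^2\,\frac{e^{2q_k(\lfloor r\rfloor-h)}-e^{-2q_kh}}{a_N(1-e^{-2q_k})}. \]
By~\eqref{eq:q}, both $W(h-\Delta)$ and $W(h+\Delta)$ converge to $\sigma^2$. On $E$, the distinct sites $Z_1,\dots,Z_T$ cover $R_{h-\Delta}\setminus R_0$ and lie in $R_{h+\Delta}\setminus R_0$, so that
\[ W(h-\Delta)\leq\sum_{t=1}^T\xi_t^2\leq W(h+\Delta). \]
Since $\bbP(E)\to1$, this proves~(b) and completes the proof.
\end{proof}

\end{document}
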